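\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\what}{\widehat}

\begin{document}

\title{A Short Proof of the P-loss Convergence Rates\\ for the Banded Cholesky Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Lee obtained P-loss convergence rates for the $k$-banded Cholesky prior
on a large precision matrix, under the spectral norm and the matrix
$\ell_\infty$ norm. We give a short proof of both rates. Each row of the
classical Cholesky factor has a strongly log-concave posterior on a half-space.
One integration by parts therefore bounds the posterior spread, the sampling
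error and the banding bias together, and the truncation of the prior contributes
only a boundary term of favorable sign. The argument also lowers the factor
$k^{3/4}$ in the spectral norm rate to $k^{1/2}$, weakens the condition on the
bandwidth, and applies to the untruncated prior.
\end{abstract}

\section{Introduction}

In longitudinal studies, spectroscopy and climatology, the variables come in a
natural order, and their number $p$ often exceeds the sample size $n$. The sample
covariance matrix is then singular, and the precision matrix can be estimated
only under a structural assumption. One such assumption is that the regression
of each variable on its predecessors gives little weight to the distant ones.
Equivalently, the factor in the modified Cholesky decomposition (MCD) of the
precision matrix is bandable.

On the frequentist side, Bickel and Levina (2008) regressed each variable on its
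$k$ nearest predecessors and derived a convergence rate for the resulting
estimator. Liu and Ren (2020) determined the minimax rate under the spectral norm
for polynomial decay, and attained it with a different estimator.

On the Bayesian side, Banerjee and Ghosal (2014) studied $G$-Wishart priors for
bandable precision matrices. Lee and Lee (2021) proposed the $k$-banded Cholesky
($k$-BC) prior and bounded its expected posterior loss, in the P-loss framework of
Lee and Lee (2018). Their main results, Theorems 3.2 and 3.4, give the rates
\begin{equation}\label{LLrates}
k^{3/4}\,[\delta_n+\gamma(k)] \quad\text{and}\quad k\,[\delta_n+\gamma(k)],
\qquad \delta_n:=\Big(\frac{k+\log(n\vee p)}{n}\Big)^{1/2},
\end{equation}
under the spectral norm and the matrix $\ell_\infty$ norm, respectively. Here
$\gamma$ measures the decay of the Cholesky factor. (All references to that paper
are to its arXiv version of July 2017.) Their proof centers the posterior at the
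least squares estimator. It restricts the data to a good event, compares the
truncated posterior with the untruncated one, treats regression coefficients and
variances separately, bounds the error of the least squares estimator and the bias
of the population banded regression, and finally estimates the loss off the good
event. Lee, Lee and Lin (2019) carried these techniques over to sparse Cholesky
factors.

In this paper, we replace those steps by a single inequality. For a strongly
log-concave density, the distance from a random draw to \emph{any} point of the
support is controlled by the gradient of the log-density at that point. We apply
this to a row of the classical Cholesky factor, at the true row cut off at the
band. The gradient there is explicit, and only two standard Wishart moments are
needed to bound it. Since the rows overlap little, the row bound gives the
spectral norm rate, and the $\ell_\infty$ rate follows by the Cauchy--Schwarz
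inequality.

The ingredients are not new. Convexity of the negative log-likelihood in the
classical Cholesky factor is the basis of the penalized estimators of Khare et al.\
(2016) and Yu and Bien (2017), and St\"adler, B\"uhlmann and van de Geer (2010) used
the same change of variables in regression. Lemma \ref{ibp} is a version of a
well-known moment bound for strongly log-concave measures; see Durmus and Moulines
(2019, Proposition 1(ii)) for the second moment about the mode. Mou et al.\ (2019)
derived posterior convergence rates from strong concavity by means of the Langevin
diffusion. Our contribution is to combine these ideas into a proof of
\eqref{LLrates}, which to our knowledge has not been done before.

Section \ref{prelim} introduces the model, the prior and the parameter class.
The results are stated in section \ref{main} and discussed in section \ref{disc},
and section \ref{proofs} contains the proofs.

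\section{Preliminaries}\label{prelim}

\subsection{Norms and Notations}
We write $a\vee b$ for the maximum, $\|x\|_2$ for the Euclidean norm, and $e_r$ for
the last coordinate vector of $\bbR^r$. For a matrix $A$, $\|A\|$ is the spectral
norm, and $\|A\|_1$ and $\|A\|_\infty$ are the largest absolute column sum and row
sum. Recall that $\|A\|^2\le\|A\|_1\|A\|_\infty$. The matrix $B_k(A)$ is obtained
from $A$ by setting the entries with $|j-l|>k$ to zero, and $A$ is $k$-banded if
$A=B_k(A)$. The relation $a_n\lesssim b_n$ means that $a_n\le Cb_n$ for all large
$n$, where $C$ does not depend on $n$, on a row index, or on the true precision
matrix in the class below.

For a random variable $Y$ and $q\ge1$, let $[Y]_q:=(\bbE|Y|^q)^{1/q}$. Bounding a
maximum of $q$th powers by their sum gives
\begin{equation}\label{maxineq}
\Big[\max_{1\le i\le L}|Y_i|\Big]_q\le L^{1/q}\max_{1\le i\le L}[Y_i]_q .
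\end{equation}

\subsection{The Model and the Prior}
The data $\bfX_n=(X_1,\ldots,X_n)$ follow the model
\begin{equation}\label{model}
X_1,\ldots,X_n\overset{iid}{\sim}N_p(0,\Omega^{-1}),\qquad
\Omega=(I_p-A)^TD^{-1}(I_p-A),
\end{equation}
where $A=(a_{jl})$ is strictly lower triangular and $D=\mathrm{diag}(d_j)$ is positive.
The true values are $\Omega_0=\Sigma_0^{-1}$, $A_0$ and $D_0$. The dimension $p$, the
bandwidth $k$ and the hyperparameters may depend on $n$.

Let $J_j:=\{(j-k)\vee1,\ldots,j\}$ and $r_j:=|J_j|\le k+1$. Under the $k$-BC prior,
$A$ is $k$-banded, so its $j$th row has a vector $a_j\in\bbR^{r_j-1}$ of free entries,
and
\begin{equation}\label{prior}
\pi(A,D)\propto\prod_{j=1}^p d_j^{-\nu/2-1}\,I(0<d_j<M).
\end{equation}
Let $S_j$ be the $J_j\times J_j$ block of $n^{-1}\sum_iX_iX_i^T$, and let
$b_j:=(-a_j^T,1)^T$. The posterior density is
\begin{equation}\label{post}
\pi(A,D\mid\bfX_n)\propto\prod_{j=1}^p d_j^{-(n+\nu)/2-1}
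\exp\Big(-\frac{n\,b_j^TS_jb_j}{2d_j}\Big)I(0<d_j<M).
\end{equation}
In particular, $d_j$ has a truncated inverse-gamma posterior with shape $n_j/2$,
where $n_j:=n+\nu-r_j+1$. Lee and Lee (2021) use a constant $\nu_0\ge0$ in place of
$\nu$. The prior they display has $\nu=-\nu_0$, whereas the posterior they display has
$\nu=\nu_0-4$. We allow $\nu$ of either sign and so cover both.

\subsection{Parameter Class}
Fix $0<\epsilon_0\le1$ and a nonincreasing function $\gamma\ge0$ with
$\Gamma:=\sum_{i\ge1}\gamma(i)<\infty$. The class $\cU(\epsilon_0,\gamma)$ consists of
the precision matrices that have all eigenvalues in $[\epsilon_0,\epsilon_0^{-1}]$ and
whose MCD satisfies
\[
\|A-B_l(A)\|_\infty\le\gamma(l)\qquad\text{for } 1\le l\le p-1 .
\]
Lee and Lee (2021) consider three types of $\gamma$:
\begin{enumerate}
\item polynomial decay, $\gamma(k)=Ck^{-\alpha}$, where summability means $\alpha>1$;
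\item exponential decay, $\gamma(k)=Ce^{-\beta k}$ with $\beta>0$;
\item exact banding, $\gamma(k)=0$ for $k>k_0$.
\end{enumerate}
To treat every summable $\gamma$ at once, put
$\bar\gamma(k):=\gamma(k)+k^{-1}\sum_{i>k}\gamma(i)$. Then
\begin{equation}\label{gbar}
\sum_{i\ge k}\gamma(i)\le k\bar\gamma(k)\le\Gamma .
\end{equation}
For the three types, $\sum_{i>k}\gamma(i)$ is at most $k\gamma(k)/(\alpha-1)$,
$\gamma(k)/(e^\beta-1)$ and $k_0\gamma(k)$, respectively. Hence
$\bar\gamma(k)\lesssim\gamma(k)$ for each of them.

\subsection{P-loss Convergence Rate}
From now on, $\bbE:=\bbE_0\bbE^\pi(\,\cdot\mid\bfX_n)$ denotes the expectation over the
posterior and then over data generated from $\Omega_0$. Following Lee and Lee (2018),
a P-loss convergence rate under a given norm is an upper bound, up to a constant, on
$\bbE\|\Omega-\Omega_0\|$ that is uniform over the parameter class.

\section{Main Results}\label{main}

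\subsection{P-loss Convergence Rates under Spectral Norm and Matrix $\ell_\infty$ Norm}

\begin{theorem}\label{thm}
In the model \eqref{model} with the prior \eqref{prior}, let $|\nu|\le n/2$ and
$2\epsilon_0^{-1}\le M\le\infty$. If $1\le k\le p$ and $k(k+\log(n\vee p))=O(n)$, then
\begin{align*}
\sup_{\Omega_0\in\cU(\epsilon_0,\gamma)}\bbE\|\Omega-\Omega_0\|
&\lesssim k^{1/2}\,[\delta_n+\bar\gamma(k)]+|\nu|/n,\\
\sup_{\Omega_0\in\cU(\epsilon_0,\gamma)}\bbE\|\Omega-\Omega_0\|_\infty
&\lesssim k\,[\delta_n+\bar\gamma(k)]+|\nu|/n .
\end{align*}
Both bounds hold without the term $|\nu|/n$ if $\Omega-\Omega_0$ is replaced by
$\Omega-(1+\nu/n)\Omega_0$.
\end{theorem}

The theorems of Lee and Lee are a special case. Their spectral norm result assumes
$k^{3/2}(k+\log(n\vee p))=O(n)$, which is stronger than the condition used here.

\begin{corollary}\label{corLL}
Let $\gamma$ be summable and of one of the three types, $M\ge9\epsilon_0^{-1}$,
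$1\le k\le p$ and $k(k+\log(n\vee p))=O(n)$. If $\nu_0$ is constant, the $k$-BC prior has
the P-loss convergence rates \eqref{LLrates}. More generally, if $\nu_0=o(n)$, it has
either one of these rates if and only if $\nu_0/n$ is at most a constant multiple of
that rate.
\end{corollary}

\noindent\textbf{Remark.}
Lee and Lee define $\nu_0$ as a constant but state their theorems for $\nu_0=o(n)$.
Corollary \ref{corLL} proves them for every such sequence for which they are true.
Some restriction is needed: the rates fail for exact banding with $k=k_0+1$, $p=n$ and
$\nu_0=n^{3/4}$. (The proof of their Lemma 7.5 uses $|n-n_j|\le2k$.) Likewise, for
summable $\gamma$ outside their three types, the rates \eqref{LLrates} can fail, which
is why Theorem \ref{thm} is stated with $\bar\gamma$. An example is given in the
Appendix.

\medskip
Suppose that $\nu$ is constant. For exact banding and a fixed $k>k_0$, both rates are
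$(\log(n\vee p)/n)^{1/2}$. For exponential decay, whenever
$k=\lceil(2\beta)^{-1}\log n\rceil$ meets the conditions of the theorem, the spectral
norm rate is $(\log n\cdot\log(n\vee p)/n)^{1/2}$, a gain of $(\log n)^{1/4}$ over
\eqref{LLrates}. For polynomial decay with $p\ge n^{1/(2\alpha+1)}$ and $\log p=O(n)$,
taking $k$ of order $\min\{n^{1/(2\alpha+1)},(n/\log p)^{1/(2\alpha)}\}$ gives the spectral
norm rate
\[
n^{-(4\alpha-2)/(8\alpha+4)}+\Big(\frac{\log p}{n}\Big)^{(4\alpha-2)/(8\alpha)},
\]
where \eqref{LLrates} gives $4\alpha-3$ in place of $4\alpha-2$.

\subsection{Frequentist and Posterior Convergence Rates}
By Markov's inequality, the rates in Theorem \ref{thm} are posterior convergence rates.
By Jensen's inequality, they also bound the risk of the posterior mean. Lee and Lee
(2021) further proposed the plug-in estimator
\[
\what\Omega^{LL}:=(I_p-\what A)^T\,\mathrm{diag}\big(n_j/(n\what d_j)\big)\,(I_p-\what A).
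\]
Here $\what A$ is $k$-banded with free entries $\what a_j$, and $\what a_j$ and $\what d_j$
are the minimizer and the minimum of $a_j\mapsto b_j^TS_jb_j$. Our proof covers this
estimator as well.

\begin{corollary}\label{corplug}
Theorem \ref{thm} remains true with $\what\Omega^{LL}$ in place of $\Omega$.
\end{corollary}

\section{Discussion}\label{disc}
The proof uses the truncation $d_j<M$ only through the fact that the true parameter
satisfies it. Thus the truncation can be dropped, and the prior need not depend on
$\epsilon_0$.

We have not revisited the minimax lower bounds of Lee and Lee (2021), which are separate
results, and we do not claim that Theorem \ref{thm} is sharp for growing $k$. For
polynomial decay and $n=O(p)$, the minimax rate for the squared spectral norm is
$n^{-(2\alpha-1)/(2\alpha)}+\log p/n$ (Liu and Ren, 2020), which is faster than the square
of our rate. The factor $k^{1/2}$ enters the stochastic error in \eqref{overlap} below,
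where cancellation between rows is ignored.

\section{Proofs}\label{proofs}

\subsection{Proof of the P-loss Convergence Rates: Theorem \ref{thm}}
We need two lemmas. The first is applied to the posterior and the second to the data.

\begin{lemma}\label{ibp}
Let $H$ be an $r\times r$ positive definite matrix with smallest eigenvalue $\kappa$, and
let $N\ge1$ and $c\ge0$. Suppose that $u$ has density
$f(u)\propto u_r^N\exp(-u^THu/2)$ on $\{u\in\bbR^r:u_r>c\}$, and put
$g(u):=-\nabla\log f(u)=Hu-Ne_r/u_r$. Then, for $q\ge2$ and any $w\in\bbR^r$ with
$w_r>0$ and $w_r\ge c$,
\[
\big[\|u-w\|_2\big]_q\le\frac{\|g(w)\|_2}{\kappa}+\Big(\frac{r+q}{\kappa}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $z:=u-w$. Since $z^T(g(u)-g(w))=z^THz+Nz_r^2/(u_rw_r)$, we have
\begin{equation}\label{mono}
z^Tg(u)\ge\kappa\|z\|_2^2-\|g(w)\|_2\|z\|_2 .
\end{equation}
The vector field $\|z\|_2^{q-2}zf(u)$ is $C^1$ up to the boundary of the half-space and has
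Gaussian decay. Its divergence is $\|z\|_2^{q-2}\{r+q-2-z^Tg(u)\}f(u)$. Its outward flux
through $\{u_r=c\}$ is nonnegative, because $-z_r=w_r-c\ge0$ there. By the divergence theorem,
\[
\bbE\big(\|z\|_2^{q-2}z^Tg(u)\big)\le(r+q-2)\,\bbE\|z\|_2^{q-2}.
\]
With $x:=[\|z\|_2]_q$, \eqref{mono} and Jensen's inequality now give
$\kappa x^q\le\|g(w)\|_2x^{q-1}+(r+q)x^{q-2}$. Divide by $x^{q-2}$, and note that
$x^2\le bx+a$ with $a,b\ge0$ implies $x\le b+a^{1/2}$.
\end{proof}

\begin{lemma}\label{wishart}
Let $nS$ have the $r$-dimensional Wishart distribution with $n$ degrees of freedom and a scale
matrix $\Sigma$ whose eigenvalues lie in $[\epsilon_0,\epsilon_0^{-1}]$. For any integer $s$
with $r\le s\le n/4$,
\[
\big[\|S-\Sigma\|\big]_s\lesssim(s/n)^{1/2}\qquad\text{and}\qquad
\big[\|S^{-1}\|\big]_s\lesssim1 .
\]
\end{lemma}

\begin{proof}
There is a set of at most $9^r$ unit vectors $x$ such that $\|B\|\le2\max_x|x^TBx|$ for every
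symmetric $B$ (Vershynin, 2012, Lemmas 5.2 and 5.4). Since $9^{r/s}\le9$, by \eqref{maxineq}
it is enough to bound the quadratic forms at one $x$. Their laws are classical
(Muirhead, 1982, Theorems 3.2.8 and 3.2.12):
\[
\frac{x^TSx}{x^T\Sigma x}\sim\frac{\chi^2_n}{n},\qquad
\frac{x^TS^{-1}x}{x^T\Sigma^{-1}x}\sim\frac{n}{\chi^2_{n-r+1}} .
\]
Integrating the tail bound $P(|\chi_n^2-n|>2\sqrt{nt}+2t)\le2e^{-t}$ (Laurent and Massart,
2000, Lemma 1) gives $[\chi^2_n-n]_s\lesssim\sqrt{ns}+s\lesssim\sqrt{ns}$. Also,
$\bbE(\chi^2_{n-r+1})^{-s}=\prod_{i=1}^s(n-r+1-2i)^{-1}\le(4/n)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Put $m:=n+\nu$ and $\tau:=m/n\in[1/2,3/2]$, and define
\[
U:=(\tau D)^{-1/2}(I_p-A),\qquad U_0:=D_0^{-1/2}(I_p-A_0),\qquad W:=B_k(U_0),\qquad R:=U_0-W .
\]
Then $\Omega=\tau U^TU$ and $\Omega_0=U_0^TU_0$. The singular values of $U_0$ lie in
$[\epsilon_0^{1/2},\epsilon_0^{-1/2}]$. So do its diagonal entries $t_j$, which are its
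eigenvalues. Every entry of $U_0$ is at most $\epsilon_0^{-1/2}$ in absolute value, and the
definition of the class gives $|(U_0)_{jl}|\le\epsilon_0^{-1/2}\gamma(j-l-1)$ for $j-l\ge2$.
Hence $U_0$ and $W$ are bounded by $\epsilon_0^{-1/2}(2+\Gamma)$ in the norms $\|\cdot\|_1$ and
$\|\cdot\|_\infty$, and therefore in $\|\cdot\|$. By the definition of the class and
\eqref{gbar},
\begin{equation}\label{tail}
\|R\|_\infty\lesssim\gamma(k),\qquad \|R\|_1\lesssim k\bar\gamma(k),\qquad
\|R\|\lesssim k^{1/2}\bar\gamma(k).
\end{equation}

Let $q:=\min\{k+\lceil\log(n\vee p)\rceil,\lfloor n/8\rfloor\}$. The assumption on $k$ gives
$k=O(\sqrt n)$ and $\log p=O(n)$. Thus, for large $n$,
\[
k+1\le q\le n/8,\qquad q/n\lesssim\delta_n^2\lesssim1,\qquad p^{1/q}\lesssim1 .
\]

\emph{Step 1: one row.} Fix $j$, and write $r=r_j$, $S=S_j$ and $t=t_j$. Let $\Sigma$ be the
$J_j\times J_j$ block of $\Sigma_0$. Let $u,w\in\bbR^r$ be the $j$th rows of $U$ and $W$
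restricted to $J_j$, so that $u=(\tau d_j)^{-1/2}b_j$ and $w_r=t$. The map
$u\mapsto(a_j,d_j)$ is given by $a_j=-(u_1,\ldots,u_{r-1})^T/u_r$ and $d_j=1/(\tau u_r^2)$.
Its Jacobian is proportional to $u_r^{-r-2}$. By \eqref{post}, the posterior density of $u$
is therefore proportional to
\[
u_r^{\,m-r}\exp(-m\,u^TSu/2)\qquad\text{on }\{u_r>(\tau M)^{-1/2}\}.
\]
Since $t^2\ge\epsilon_0\ge(\tau M)^{-1}$, Lemma \ref{ibp} applies with $H=mS$ and $N=m-r$.
The gradient at $w$ is
\begin{equation}\label{score}
\frac{g(w)}{m}=(S-\Sigma)w+\Big(\Sigma w-\frac{e_r}{t}\Big)+\frac{r}{mt}\,e_r .
\end{equation}
The matrix $W\Sigma_0+R\Sigma_0=U_0\Sigma_0=(U_0^T)^{-1}$ is upper triangular, and its $j$th
diagonal entry is $1/t$. Reading its $j$th row on $J_j$, we see that $e_r/t-\Sigma w$ is a part
of the $j$th row of $R\Sigma_0$. Its Euclidean norm is thus at most
$\|R\|_\infty\|\Sigma_0\|\lesssim\gamma(k)$. As $\|w\|_2\lesssim1$ and $r/m\lesssim\delta_n$,
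Lemma \ref{ibp} yields
\begin{equation}\label{row}
\big\{\bbE^\pi(\|u-w\|_2^q\mid\bfX_n)\big\}^{1/q}
\lesssim\|S^{-1}\|\big(\|S-\Sigma\|+\gamma(k)+\delta_n\big)+\|S^{-1}\|^{1/2}\delta_n .
\end{equation}
Take $[\,\cdot\,]_q$ over the data. The Cauchy--Schwarz inequality and Lemma \ref{wishart} with
$s=2q$ give $[\|u-w\|_2]_q\lesssim\delta_n+\gamma(k)$.

\emph{Step 2: the whole matrix.} Let $\Delta:=U-W$, and let $\eta$ be the largest Euclidean norm
of a row of $\Delta$. By Step 1 and \eqref{maxineq},
$[\eta]_2\le[\eta]_q\lesssim\delta_n+\gamma(k)$. The $j$th row of $\Delta$ is supported on
$J_j$, and each index belongs to at most $k+1$ of these sets. So, for all $x\in\bbR^p$,
\begin{equation}\label{overlap}
\|\Delta x\|_2^2\le\eta^2\sum_{j=1}^p\sum_{l\in J_j}x_l^2\le(k+1)\,\eta^2\|x\|_2^2 .
\end{equation}
Hence $[\|\Delta\|]_2\lesssim k^{1/2}[\delta_n+\gamma(k)]$. This quantity is bounded, by the
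assumption on $k$ and \eqref{gbar}. Now write
\[
\tau^{-1}\Omega-\Omega_0=G-F,\qquad G:=U^TU-W^TW,\qquad F:=U_0^TR+R^TW .
\]
Since $\|G\|\le2\|W\|\|\Delta\|+\|\Delta\|^2$, we obtain
$\bbE\|G\|\lesssim k^{1/2}[\delta_n+\gamma(k)]$. The matrix $G$ is $k$-banded, so
$\|G\|_\infty\le(2k+1)^{1/2}\|G\|$ by the Cauchy--Schwarz inequality in each row. Finally,
\eqref{tail} gives
\[
\|F\|\lesssim\|R\|\lesssim k^{1/2}\bar\gamma(k),\qquad
\|F\|_\infty\lesssim\|R\|_\infty+\|R\|_1\lesssim k\bar\gamma(k).
\]
This proves both bounds for $\Omega-\tau\Omega_0$. The bounds for $\Omega-\Omega_0$ follow,
because $|\tau-1|=|\nu|/n$ and
$\|\Omega_0\|\le\|\Omega_0\|_\infty\le\|U_0\|_1\|U_0\|_\infty\lesssim1$.
\end{proof}

\subsection{Proofs of Corollaries \ref{corLL} and \ref{corplug}}

\begin{proof}[Proof of Corollary \ref{corLL}]
We have $\bar\gamma(k)\lesssim\gamma(k)$, $|\nu|=\nu_0+O(1)$ and $1/n\le\delta_n$. Sufficiency,
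including the case of constant $\nu_0$, is then immediate from Theorem \ref{thm}. For necessity,
note that in either norm
\[
\epsilon_0|\nu|/n\le\|\tau\Omega_0-\Omega_0\|
\le\bbE\|\Omega-\Omega_0\|+\bbE\|\Omega-\tau\Omega_0\| .
\]
By Theorem \ref{thm}, the last term is at most a constant times the corresponding rate in
\eqref{LLrates}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corplug}]
We have $\what\Omega^{LL}=\tau\what U^T\what U$, where the $j$th row of $\what U$ is supported on
$J_j$ and equals $\what u=\{n_j/(m\what d_j)\}^{1/2}(-\what a_j^T,1)^T$ there. The normal equations
$S(-\what a_j^T,1)^T=\what d_je_r$ say that $g(\what u)=0$ for $H=mS$ and $N=n_j$. By \eqref{mono},
$\|\what u-w\|_2\le\|S^{-1}\|\,\|g(w)\|_2/m$. For this $N$, \eqref{score} holds with $(r-1)/(mt)$
in place of $r/(mt)$. Thus $\|\what u-w\|_2$ obeys the bound \eqref{row}, and the rest of the proof
of Theorem \ref{thm} applies unchanged.
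\end{proof}

\appendix
\section{Appendix: irregular decay functions}

The following example, which is not used in the proofs, shows that summability of $\gamma$ alone
does not imply the rates \eqref{LLrates}. Let $\epsilon_0<1$ and $\ell_i:=2^{2^i}$ for $i\ge0$.
Set $\gamma(l):=\ell_i^{-4}$ for $\ell_i\le l<\ell_i^2$, and $\gamma(1):=\gamma(2)$. Then $\gamma$
is nonincreasing and $\Gamma<1$. For large $n$, let $k$ be the largest $\ell_i$ with
$\ell_i^{10}\le n$, and let $p=k^2$. Then $\gamma(k)=k^{-4}$ and $\delta_n^2\lesssim k^{-9}$, so the
rates \eqref{LLrates} are of order $k^{-13/4}$ and $k^{-3}$.

Take $D_0=I_p$, and let the only nonzero entries of $A_0$ be $(A_0)_{j1}=\theta\gamma(j-1)$ for
$2\le j\le p$. Since $\|A_0\|\le\theta$, we have $\Omega_0\in\cU(\epsilon_0,\gamma)$ for a small
constant $\theta>0$. The first column of $\Omega_0$ has $k^2-k-1$ entries outside the band, each
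equal to $-\theta k^{-4}$. Every posterior draw $\Omega$ is $k$-banded, and both matrices are
symmetric. Hence $\|\Omega-\Omega_0\|\gtrsim k^{-3}$ and
$\|\Omega-\Omega_0\|_\infty\gtrsim k^{-2}$, and both rates fail.

\end{document}
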